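\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title{Ising models are universal approximators exactly when their treewidth is unbounded,\\ with or without fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reinhart and De les Coves showed that universal spin models, such as the 2d Ising model with fields, can approximate every probability distribution. For Ising models on an arbitrary family of connected graphs, that is, for Boltzmann machines of any architecture, we replace this sufficient condition by a necessary and sufficient one. Universal approximation, exact representation of all positive distributions, and universality are each equivalent to unbounded treewidth. The equivalence holds even if only one spin has a field, and for flip symmetric targets it holds with no field at all. In particular, the exactly solvable zero-field 2d Ising model is a universal approximator. Every positive flip symmetric distribution of $n$ spins is a marginal of a square lattice with $\mathcal O(2^n)$ sites, which is optimal up to a constant factor. The proof lets a single domain wall run a Markov chain. We also characterize universal approximators with prescribed visible spins, and determine, up to a factor $\mathcal O(\sqrt n)$, the treewidth that a planar graph needs in the absence of fields.
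\end{abstract}

\maketitle

A Boltzmann machine is an Ising model in which some spins are observed and the others are summed out. Its architecture is the graph of allowed couplings. The most basic question about an architecture is whether it is a universal approximator, meaning that its marginals come arbitrarily close to every probability distribution. This has mostly been answered one architecture at a time, for example for restricted Boltzmann machines (RBMs) \cite{LR08,MR} and deep Boltzmann machines (DBMs) \cite{Mo15}.

Reinhart and De les Coves \cite{Re25} gave a common explanation. They showed that universal spin models, which reproduce any Hamiltonian at low energy \cite{De16,Re24}, are universal approximators. Two properties, flag completeness and closure under sums, therefore suffice for universal approximation. Their later work characterizes the models that represent the most targets with polynomial resources \cite{Re26}. These results do not say which architectures are universal approximators, nor whether a universal approximator has to be universal.

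The natural test case is the planar Ising model without fields. Its partition function and ground states can be computed in polynomial time \cite{Ka63,Fi66,Ba82}, which has made it attractive for learning \cite{SK,JOCN}. It also looks far from universal. Its boundary correlations obey Pfaffian identities \cite{GBK}, and it lacks the gadgets for crossing two wires that are used to prove closure of the 2d Ising model with fields \cite{De16,Re24}.

In this paper we prove that it is nevertheless a universal approximator of flip symmetric distributions, once the visible spins are placed in the bulk. A field on one spin removes the restriction to symmetric targets and keeps the model solvable. The representation is exact for positive targets, and both the number of spins and the size of the couplings have optimal order (Theorem~\ref{thm:2d}). From this we obtain a full characterization. With fields on all spins, on one spin or on none, a family of graphs gives a universal approximator if and only if it gives a universal spin model, if and only if its treewidth is unbounded (Theorem~\ref{thm:tw}). We then treat prescribed visible spins (Theorem~\ref{thm:visible}) and quantify what removing the fields costs in the plane (Theorem~\ref{thm:planar}).

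\emph{Ising models, fields and simulations}.---
All graphs of a model are finite and connected, and spins take values in $\{0,1\}$. An \emph{Ising system} on $G=(V,E)$ has, up to an additive constant, the Hamiltonian
\begin{equation}
H(\mathbf s)=\sum_{ij\in E}J_{ij}\,(s_i\oplus s_j)+\sum_{i\in V}b_is_i ,
\end{equation}
where $\oplus$ is addition modulo 2. The couplings $J_{ij}$ and fields $b_i$ are real numbers of either sign, and we call them parameters. The Boltzmann distribution is proportional to $e^{-H}$. A family of graphs $\mathcal G$ defines three models:
\begin{itemize}
\item the model \emph{with fields} contains all Ising systems on graphs of $\mathcal G$;
\item the \emph{one-field} model contains those with at most one nonzero $b_i$;
\item the \emph{zero-field} model contains those with all $b_i=0$.
\end{itemize}

Choose $n$ distinct spins as visible, and write $\mathbf v$ for their configuration. Following \cite{Re25}, a system \emph{simulates} $f\colon\{0,1\}^n\to\mathbb R$ with cut-off $\Delta>\max f$ if, for some constant $\Gamma$, each $\mathbf v$ has exactly one extension of energy $f(\mathbf v)+\Gamma$, and all remaining configurations have energy at least $\Delta+\Gamma$. This gives simulations in the sense of \cite{Re25} for all smaller cut-offs as well. We call a model
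\begin{itemize}
\item \emph{universal} if it simulates every function with every cut-off;
\item a \emph{universal approximator} if every distribution is a limit of its visible marginals;
\item \emph{exact} if every strictly positive distribution is one of its visible marginals.
\end{itemize}
Each condition is required for all $n$. A zero-field system is invariant under flipping all spins. For zero-field models, the targets in all three definitions are therefore restricted to \emph{flip symmetric} ones.

Distances between distributions are in total variation, and $[\,\cdot\,]$ is the truth value of a statement.

\emph{A domain wall runs a Markov chain}.---
A row of spins of the form $0\cdots01\cdots1$ stores a number, the position of its domain wall. This encoding is familiar from optimization \cite{Is03,Ch19}. We shall make the position evolve from row to row. Since a row contains only one wall, two neighboring positions are never occupied together. They can thus be exchanged without crossing two independent wires.

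A \emph{walk} of width $D$ and length $T\geq1$ is a Markov chain $a_0=1,a_1,\dots,a_T$ on $\{1,\dots,D\}$ whose transition matrices $M_1,\dots,M_T$ are block diagonal, with blocks of size one or two. A block of $M_t$ on $\{j,j+1\}$ is a \emph{gate at $j$} in step $t$. Note that a step cannot have gates at both $j-1$ and $j$.

\begin{theorem}\label{thm:walk}
For every walk and every $\epsilon\in(0,1)$ there is a zero-field system on the square lattice
\begin{equation}
\{-T,\dots,D+T\}\times\{-T-1,\dots,T\}
\end{equation}
with the following property. Conditioned on $s_{(0,0)}=0$, the joint law of the spins $s_{(j,t)}$ with $0\le j\le D$ and $0\le t\le T$ is within $\epsilon$ of the joint law of the bits $[a_t\le j]$. The conditioning can be replaced by a field on $(0,0)$. All parameters are $\mathcal O(\log(2DT/\epsilon))$ and depend continuously on the entries of the gates.
\end{theorem}

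\begin{proof}
We first build a penalty whose zeros are the trajectories of a wall, and then give each trajectory its weight.

For $0\le t\le T$, let the \emph{ring} $R_t$ be the boundary cycle of the rectangle $[-t,D+t]\times[-t-1,t]$. These nested rings partition the sites. One bond on the bottom side of each ring is antiferromagnetic, and is \emph{violated} if its ends agree. Every other ring bond is violated if its ends differ. Each ring then has an odd number of violated bonds.

For $t\geq1$, the \emph{working bonds} of $R_t$ are those from $(j-1,t)$ to $(j,t)$ with $1\le j\le D$. In $R_0$, only the bond with $j=1$ is a working bond. Let $P_t+1$ be the number of violated working bonds of $R_t$ plus twice the number of its other violated bonds. Then $P_t\ge0$, with equality if and only if exactly one bond of $R_t$ is violated and it is a working bond. In that case let $a_t$ be its index $j$.

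For $0\le j\le D$ and $t\geq1$, the bond from $(j,t-1)$ to $(j,t)$ is a \emph{copy bond} unless step $t$ has a gate at $j$. It is violated if its ends differ. Set
\begin{equation}
P=\sum_{t=0}^TP_t+\#\{\text{violated copy bonds}\}.
\end{equation}

Suppose that $P=0$ and $s_{(0,0)}=0$. There are no gates at $0$, so $s_{(0,t)}=0$ for all $t\geq0$, and hence
\begin{equation}\label{eq:wall}
s_{(j,t)}=[a_t\le j],\qquad 0\le j\le D.
\end{equation}
Rows $t-1$ and $t$ differ in $|a_t-a_{t-1}|$ consecutive columns, each of which must carry a gate. Thus either $a_t=a_{t-1}$, or $\{a_{t-1},a_t\}$ is a block of $M_t$. Conversely, every such trajectory with $a_0=1$ comes from exactly one configuration with $P=0$ and $s_{(0,0)}=0$. We call these trajectories and configurations \emph{legal}.

Now fix $B>0$ and put $E_t(a,b)=\min\{B,-\ln M_t(a,b)\}$. Define the horizontal and vertical bond variables
\begin{equation}
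\begin{split}
h_{t,j}&=s_{(j-1,t)}\oplus s_{(j,t)},\\
u_{t,j}&=s_{(j,t-1)}\oplus s_{(j,t)}.
\end{split}
\end{equation}
For a gate at $j$ in step $t$, let $E_{11},E_{12},E_{21},E_{22}$ be the entries of $E_t$ on its block, and set
\begin{equation}\label{eq:gate}
Q_{t,j}=\alpha\, h_{t-1,j}+\beta\, h_{t-1,j+1}+\gamma\, h_{t,j}+\delta\, u_{t,j},
\end{equation}
where
\begin{equation}\label{eq:coef}
\begin{gathered}
\delta=\tfrac12(E_{12}+E_{21}-E_{11}-E_{22}),\\
\alpha=E_{12}-\delta,\quad \beta=E_{22},\quad \gamma=E_{11}-\alpha.
\end{gathered}
\end{equation}
On a legal configuration, $Q_{t,j}$ vanishes unless the wall is in this block. In the block, the four possible moves cost
\begin{equation}
\begin{aligned}
j\to j&:& \alpha+\gamma&=E_{11},\\
j\to j+1&:& \alpha+\delta&=E_{12},\\
j+1\to j&:& \beta+\gamma+\delta&=E_{21},\\
j+1\to j+1&:& \beta&=E_{22}.
\end{aligned}
\end{equation}
The Hamiltonian
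\begin{equation}\label{eq:H}
H=KP+\sum_{\text{gates}}Q_{t,j}
\end{equation}
has only nearest neighbor couplings and no field. It assigns to a legal trajectory the energy $\sum_tE_t(a_{t-1},a_t)$. For the version with a field, add $Ks_{(0,0)}$.

Letting $K\to\infty$ and then $B\to\infty$ gives the law of the walk. Lemma~\ref{lem:peierls} of the supplemental material shows that the error is at most $\epsilon$ already for
\begin{equation}\label{eq:BK}
B=\ln\frac{4T}{\epsilon},\qquad K=40B+\ln\frac{6N^4}{\epsilon},
\end{equation}
where $N$ is the number of bonds of the lattice. Continuity follows from Eq.~\eqref{eq:coef}.
\end{proof}

For example, the gate that exchanges positions $j$ and $j+1$ has $Q_{t,j}=B(h_{t-1,j}+h_{t-1,j+1}-u_{t,j})$. Its vertical bond is antiferromagnetic and flips the spin in column $j$ precisely when the wall is next to it.

Although a walk only moves between neighboring positions, it can run any Markov chain. Let $\xi_0,\dots,\xi_n$ be a chain with $\xi_k\in\{1,\dots,d_k\}$ and $d_0=1$. Lemma~\ref{lem:crossbar} of the supplemental material gives a walk with
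\begin{equation}\label{eq:DT}
D=\max_k(d_{k-1}+d_k),\quad T=\sum_{k=1}^n(d_{k-1}+d_k-1),
\end{equation}
and times $t_1<\dots<t_n$ such that $(a_{t_k})_k$ has the law of $(\xi_k)_k$. By Eq.~\eqref{eq:wall}, for even $d_k$ the single spin at $(d_k/2,t_k)$ displays the bit $[\xi_k\le d_k/2]$.

\emph{The 2d Ising model without fields is a universal approximator}.---
It remains to generate the target by a Markov chain with few states. We write $p_{\min}$ for the smallest probability of a distribution $p$.

\begin{theorem}\label{thm:2d}
Let $n\ge1$ and $L\geq20\cdot2^{n/2}$. The $L\times L$ square lattice has $n$ visible sites and a further site $o$ such that systems with a field only on $o$
\begin{enumerate}
\item approximate every distribution within any $\epsilon\in(0,1)$, with parameters $\mathcal O(n+\log(1/\epsilon))$;
\item represent every strictly positive distribution $p$ exactly, with parameters $\mathcal O(\log(1/p_{\min}))$;
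\item simulate every function with every cut-off.
\end{enumerate}
If $o$ is also visible, zero-field systems do the same for all flip symmetric targets on $n+1$ spins.
\end{theorem}

\begin{proof}
Let $\mathbf v$ have law $p$, put $r=\lfloor n/2\rfloor$, and define
\begin{equation}
\xi_k=\begin{cases}(v_1,\dots,v_k)&\text{if }k\le r,\\ (v_k,\dots,v_n)&\text{if }k>r.\end{cases}
\end{equation}
This is a Markov chain, because up to time $r$ the state contains the whole past, and after time $r+1$ the evolution is deterministic. Transitions out of states of probability zero are chosen arbitrarily. Number the states of $\xi_k$ so that those with $v_k=1$ come first. Then $v_k=[\xi_k\le d_k/2]$.

We have $d_k=2^k$ for $k\le r$ and $d_k=2^{n-k+1}$ for $k>r$. Equation~\eqref{eq:DT} gives
\begin{equation}
\begin{split}
D&=2^r+2^{n-r}\le\tfrac{3}{\sqrt2}\,2^{n/2},\\
T&<2\sum_{k=0}^nd_k=4D-6.
\end{split}
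\end{equation}
Both sides of the lattice of Theorem~\ref{thm:walk} are thus shorter than $9D<L$. Take $o=(0,0)$ and the visible sites $(d_k/2,t_k)$. They do not depend on $p$. Leaving the surplus sites uncoupled proves the first claim.

For the second claim we use Brouwer's fixed point theorem, as Smirnov did for belief networks \cite{Sm26}. Let $\epsilon=p_{\min}/2$, and let $\mathcal B$ be the closed ball of radius $\epsilon$ around $p$ among the vectors with sum one. All its points are strictly positive distributions. For $q\in\mathcal B$, let $\Phi(q)$ be the visible marginal of the system just built for the target $q$ and the error $\epsilon$. The transition matrices of the chain are continuous in $q$ and have a fixed pattern of zeros. Hence $\Phi$ is continuous, by Lemma~\ref{lem:crossbar} and Theorem~\ref{thm:walk}. Since $\Phi(q)$ is within $\epsilon$ of $q$, the map
\begin{equation}\label{eq:brouwer}
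q\mapsto p+q-\Phi(q)
\end{equation}
sends $\mathcal B$ into itself. At a fixed point, $\Phi(q)=p$. The bound on the parameters follows from $p_{\min}\le2^{-n}$.

For the third claim, let $p=e^{-f-\Gamma}$, where $\Gamma$ normalizes $p$. Use Eq.~\eqref{eq:H} with $B=\Delta+\Gamma$, so that $B>-\ln p_{\min}$. By Lemma~\ref{lem:crossbar}, each $\mathbf v$ arises from exactly one trajectory of positive probability. This probability is $p(\mathbf v)$, so none of its steps is affected by the truncation at $B$, and its energy is $f(\mathbf v)+\Gamma$. Any other legal trajectory contains a step of probability zero and has energy at least $B$. For large $K$, so does every configuration with $P>0$ or $s_o=1$. Surplus sites are attached by a forest of strong ferromagnetic bonds, which fixes their values.

Finally, a flip symmetric target on $n+1$ spins is determined by its restriction to $s_o=0$, and so is a zero-field system. The same arguments, with conditioning in place of the field, prove the last statement.
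\end{proof}

The size is optimal up to a constant factor, even among lattices with fields everywhere. Indeed, the marginals are rational functions of the fewer than $3L^2$ numbers $e^{-J_{ij}}$ and $e^{-b_i}$. They form a semialgebraic set whose closure has dimension below $3L^2$, so approximating all distributions requires $3L^2\geq2^n-1$.

The parameters in the second claim also have optimal order in the worst case. If all are bounded by $\Lambda$, flipping one visible spin changes a probability by a factor of at most $e^{5\Lambda}$. A target with neighboring configurations of probabilities $1/2$ and $p_{\min}$ thus needs $5\Lambda\geq\ln(1/(2p_{\min}))$.

Structured targets need far fewer spins.

\begin{corollary}
The law of $n$ binary outputs of a hidden Markov model with $\chi$ hidden states is within $\epsilon$ of a marginal of a one-field square lattice with side $\mathcal O(\chi n)$ and parameters $\mathcal O(\log(2\chi n/\epsilon))$.
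\end{corollary}

\begin{proof}
Let $\xi_k$ consist of the $k$-th output and the $k$-th hidden state, so that $d_k=2\chi$. Apply Eq.~\eqref{eq:DT} and Theorem~\ref{thm:walk}.
\end{proof}

A single field $b$ does not spoil solvability. By symmetry it multiplies the partition function by $(1+e^{-b})/2$, and it selects one ground state from each pair related by the global flip. The one-field 2d Ising model is therefore a universal approximator whose partition function and ground states can be computed in time polynomial in the size of the system.

This separates two notions of universality. The definition of \cite{Re25}, used here, does not limit the overhead, and the one-field 2d model satisfies it. The original notion \cite{De16,Re24} asks for efficient simulations. Unless $\mathsf P=\mathsf{NP}$, no polynomial time algorithm produces simulations of arbitrary Ising systems by this model, since it would solve their $\mathsf{NP}$-hard ground state problem \cite{Ba82}. Under this assumption, efficient universality is not necessary for universal approximation.

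\emph{Universal approximators are characterized by treewidth}.---
Recall that a graph has treewidth at most $w$ if it is a subgraph of a chordal graph whose cliques have at most $w+1$ vertices. A graph $G'$ is a \emph{minor} of $G$ if its vertices can be represented by disjoint connected subsets of $G$, called branch sets, with an edge of $G$ between the branch sets of any two adjacent vertices. The grid theorem states that, for each $L$, every graph of sufficiently large treewidth has the $L\times L$ lattice as a minor \cite{RS86}.

\begin{theorem}\label{thm:tw}
Let $\mathcal G$ be any family of connected graphs, and let $\mathcal M$ be its model with fields, its one-field model or its zero-field model. The following are equivalent:
\begin{enumerate}
\item $\mathcal M$ is a universal approximator;
\item $\mathcal M$ is exact;
\item $\mathcal M$ is universal;
\item $\mathcal G$ has unbounded treewidth.
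\end{enumerate}
\end{theorem}

\begin{proof}
Assume 4. By the grid theorem, every square lattice is a minor of a graph in $\mathcal G$. Lemma~\ref{lem:minor} of the supplemental material transfers simulation and exact representation from Theorem~\ref{thm:2d} to that graph, without adding fields. This gives 2 and 3. Clearly 2 implies 1.

That 3 implies 1 is the theorem of \cite{Re25}. We give an argument that covers symmetric targets and allows the number of hidden spins to grow with the cut-off. A distribution with rational probabilities is a marginal of the uniform distribution on some $A\subseteq\{0,1\}^{n+m}$. If the distribution is flip symmetric, $A$ can be chosen flip symmetric. Simulate the function that is $0$ on $A$ and $1$ elsewhere, and multiply this one Hamiltonian by $\lambda\to\infty$. The visible marginal tends to the uniform distribution on $A$. Now regard the last $m$ spins as hidden.

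Finally, suppose that the treewidth is at most $w$. Then, for any set $U$ of vertices, one can delete at most $w+1$ vertices so that no remaining component contains more than half of $U$ \cite{Reed}. By Lemma~\ref{lem:rank} of the supplemental material, almost every flip symmetric distribution on $3(w+2)$ spins is then out of reach, even with fields. Hence 1 implies 4.
\end{proof}

Thus the converse of the theorem of \cite{Re25} holds for every family of graphs. The grid theorem was used in a similar way to show that inference is hard on graphs of large treewidth \cite{CSH}. For the model with fields, the implication from 4 to 3 could also be obtained by combining it with \cite{De16}. The other two models rest on Theorem~\ref{thm:2d}.

\emph{Prescribed visible spins}.---
In RBMs and DBMs only one layer may be observed. To include such restrictions, let an \emph{architecture} be a family of pairs $(G,W)$ with $W\subseteq V(G)$. The visible spins must be chosen from $W$, and all other spins are summed out. Following \cite{Reed}, a set $U$ of vertices is \emph{$k$-linked} if, after deleting any fewer than $k$ vertices, some component still contains more than half of $U$.

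\begin{theorem}\label{thm:visible}
For the model with fields on an architecture, being a universal approximator, being exact and being universal are each equivalent to the following condition: for every $k$ there is a pair $(G,W)$ such that $W$ contains a $k$-linked set of $G$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:minor}, some planar graph with $n$ visible spins on its outer face simulates all functions and represents all positive distributions of $n$ spins. If the condition holds, Lemma~\ref{lem:root} finds this graph as a minor of some $G$, with a vertex of $W$ in the branch set of each visible spin. By Lemma~\ref{lem:minor} again, the model is universal and exact. Either property implies universal approximation, as in Theorem~\ref{thm:tw}. If the condition fails, Lemma~\ref{lem:rank} rules out universal approximation.
\end{proof}

No flag systems or closure gadgets need to be found to apply this test. For instance, one side of the complete bipartite graph $K_{2k,2k}$ is $k$-linked, which covers RBMs and DBMs. So is the top row of the $2k\times2k$ lattice, because deleting fewer than $k$ sites leaves a row and more than half of the columns intact. The test is qualitative, and it does not reproduce the size bounds of \cite{MR,Mo15}.

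The second example shows that the fields cannot be dropped from Theorem~\ref{thm:visible}. Without them, the spins of the top row obey the Pfaffian identities \cite{GBK}.

\emph{The cost of removing the fields}.---
With fields, planar graphs whose treewidth is polynomial in $n$ can approximate all distributions of $n$ spins. To see this, take a universal DBM of width $n$ \cite{Mo15} and replace the $\mathcal O(n^4)$ crossings between successive layers by the gadget of Lemma~\ref{lem:minor}. Without fields the treewidth must be exponential, however many spins there are, and the exponent is the same for all planar graphs.

\begin{theorem}\label{thm:planar}
Let $G$ be a connected planar graph of treewidth $w$, and let $n\geq2$. If $w\geq90\cdot2^{n/2}$, then zero-field systems on $G$ represent every strictly positive flip symmetric distribution of $n$ spins. Conversely, if they approximate all these distributions, then
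\begin{equation}
64\,n\,(w+1)^2\geq2^{n-1}-1.
\end{equation}
\end{theorem}

\begin{proof}
A planar graph of treewidth greater than $6L-5$ has the $L\times L$ lattice as a minor \cite{RST}. Take $L=\lceil20\cdot2^{(n-1)/2}\rceil$ and apply Theorem~\ref{thm:2d} and Lemma~\ref{lem:minor}.

For the converse, the flip symmetric distributions have dimension $2^{n-1}-1$. For each of the finitely many choices of visible spins, the closure of the set of marginals has dimension at most $64n(w+1)^2$, by Lemma~\ref{lem:dim} of the supplemental material.
\end{proof}

The closest earlier result that we know for planar systems without fields concerns ferromagnets at zero temperature. The minimum cuts between $n$ terminals of a planar graph can have exponentially many independent values \cite{KPZ}. Such cut functions are always submodular. Theorem~\ref{thm:2d} shows that with couplings of both signs, flip symmetry is the only constraint.

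\emph{Outlook}.---
For Ising models, the ability to approximate all distributions depends only on the connectivity of the graphs. One field suffices to break the flip symmetry, and further fields affect only the cost and the admissible positions of the visible spins.

Several questions remain open. We have not optimized the constant in Theorem~\ref{thm:2d}, and the bounds on $w$ in Theorem~\ref{thm:planar} differ by a factor of order $\sqrt n$. In the spirit of \cite{Re26}, one would like to know what the solvable lattice represents efficiently beyond hidden Markov models. Our results also say nothing about training. Fixing the values of bulk spins reintroduces fields, so a tractable partition function need not give a tractable likelihood. Finally, our characterization concerns binary spins with pair interactions. Is symmetry also the only constraint on the bulk marginals of the planar Potts model without fields?

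\clearpage
\appendix
\section*{Supplemental material}

The first two lemmas complete the lattice construction. The next three support the characterizations, and the last two bound the dimension of planar zero-field models.

\begin{lemma}\label{lem:peierls}
With $B$ and $K$ as in Eq.~\eqref{eq:BK}, the error in Theorem~\ref{thm:walk} is at most $\epsilon$, both with conditioning and with a field.
\end{lemma}

\begin{proof}
Consider configurations with $s_{(0,0)}=0$, and let $Z_m$ be the total weight $e^{-H}$ of those with $P=m$. From any position $a$ there are at most two legal moves, and their weights satisfy
\begin{equation}\label{eq:row}
\sum_{b}e^{-E_t(a,b)}\le1+2e^{-B}.
\end{equation}
Therefore $Z_0\le\rho$, where $\rho=(1+2e^{-B})^T$.

Let $m\geq1$. Call step $t$ \emph{bad} if $P_{t-1}>0$, or $P_t>0$, or one of its copy bonds is violated. For each bad step $t$, mark the rings $R_{t-1}$ and $R_t$. A ring with $P_t>0$ causes at most three rings to be marked, and a violated copy bond at most two. So at most $3m$ rings are marked.

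Let $F$ consist of the violated copy bonds and the violated bonds of marked rings. Since $R_t$ has at most $P_t+1$ violated bonds, $1\le|F|\le4m$. There are at most $N^{4m}$ such sets. The set $F$ determines the bad steps and the marked rings. Together with the wall positions $a_t$ on the unmarked rings, it determines the configuration.

We first bound the gate energy of the bad steps. Going around a plaquette gives
\begin{equation}
u_{t,j}=u_{t,j-1}\oplus h_{t-1,j}\oplus h_{t,j}.
\end{equation}
If step $t$ has a gate at $j$, then $u_{t,j-1}$ belongs to a copy bond. Thus, in a bad step, $Q_{t,j}\ne0$ requires that one of the four bonds with variables $h_{t-1,j}$, $h_{t-1,j+1}$, $h_{t,j}$, $u_{t,j-1}$ lies in $F$. Each bond plays this role for at most two gates, so at most $8m$ gates of bad steps contribute. By Eq.~\eqref{eq:coef}, $|\alpha|\le3B/2$ and $|\beta|,|\gamma|,|\delta|\le B$, so $|Q_{t,j}|\le5B$. The gate energy of all bad steps together is thus at least $-40mB$.

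In any other step, the two rows agree with those of a legal move, up to a common flip. The step contributes the factor $e^{-E_t(a_{t-1},a_t)}\le1$. Discard this factor if $R_t$ is marked. For fixed $F$, sum the remaining product over the positions on unmarked rings, in order of decreasing $t$. If $R_0$ is unmarked, then $a_0=1$. By Eq.~\eqref{eq:row} the sum is at most $\rho$. Hence
\begin{equation}
Z_m\le\rho\,x^m,\qquad x=N^4e^{40B-K}=\epsilon/6 .
\end{equation}

With conditioning, the normalization is $Z=\sum_mZ_m$. With the field, it is larger by the factor $1+e^{-K}$. In both cases
\begin{equation}
\ln Z\le2Te^{-B}+2x+e^{-K}\le\epsilon .
\end{equation}
Let $\mu$ be the law of the walk, viewed as a distribution on legal configurations. Since $e^{-E_t}\geq M_t$ entrywise, the Boltzmann distribution is at least $\mu/Z$ everywhere. Its distance from $\mu$ is therefore at most $1-1/Z\le\ln Z\le\epsilon$.
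\end{proof}

\begin{lemma}\label{lem:crossbar}
Let $\xi_0,\dots,\xi_n$ be a Markov chain with $\xi_k\in\{1,\dots,d_k\}$ and $d_0=1$. There are a walk with the width and length of Eq.~\eqref{eq:DT} and times $0=t_0<\dots<t_n=T$ such that $(a_t)_t\mapsto(a_{t_k})_k$ is a probability preserving bijection between the trajectories of positive probability of the walk and those of the chain. The times and gate positions depend only on the $d_k$. The gates are continuous in the transition matrices as long as their pattern of zeros is fixed.
\end{lemma}

\begin{proof}
It suffices to implement one stochastic $d\times d'$ matrix $A$ in $d+d'-1$ steps, and then to concatenate. Give positions $1,\dots,d$ the labels ``input $1$'' to ``input $d$'', and positions $d+1,\dots,d+d'$ the labels ``output $1$'' to ``output $d'$''. We move every input label past every output label.

In step $d-i+j$, input $i$ is at position $i+j-1$, output $j$ is at position $i+j$, and the two are exchanged. Within a step $j-i$ is constant, so the exchanged pairs are disjoint. Each input meets the outputs in increasing order, and at the end output $j$ is at position $j$.

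At the exchange of input $i$ and output $j$, use the gate
\begin{equation}
\begin{pmatrix}q_{ij}&1-q_{ij}\\1&0\end{pmatrix},\qquad
q_{ij}=\frac{A_{ij}}{\sum_{l\geq j}A_{il}},
\end{equation}
with $q_{ij}=1$ if the denominator vanishes. A walker on input $i$ changes to output $j$ with probability $q_{ij}$, and otherwise follows its label. A walker on an output always follows its label. This successive splitting of probability is as in \cite{Su08}.

Since $q_{id'}=1$, a walker that starts at $i\le d$ ends on an output. It can end at $j$ only by changing labels when input $i$ meets output $j$. This single trajectory has probability
\begin{equation}
q_{ij}\prod_{l<j}(1-q_{il})=A_{ij}.
\end{equation}
Continuity is clear from the formula for $q_{ij}$.
\end{proof}

Fix one of the three conventions on fields, with flip symmetric targets in the zero-field case. Call a graph with $n$ fixed visible spins \emph{$n$-universal} if it has two properties. First, its systems simulate every function of the visible spins with every cut-off. Second, on every compact set of strictly positive targets and for every $\epsilon>0$, parameters with error at most $\epsilon$ can be chosen as a continuous function of the target.

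The proof of Theorem~\ref{thm:2d} shows that its lattices have both properties. By the fixed point argument of Eq.~\eqref{eq:brouwer}, every $n$-universal graph represents all strictly positive targets exactly.

\begin{lemma}\label{lem:minor}
(a) If an $n$-universal graph $G'$ is a minor of a connected graph $G$, then $G$ is $n$-universal. Each visible spin may be placed anywhere in its branch set.

(b) With fields, there is an $n$-universal plane graph whose visible spins lie on the outer face.
\end{lemma}

\begin{proof}
In both parts we replace a Hamiltonian $H$ on an old graph by $\Lambda C+\tilde H$ on a new one. Here $C$ takes values in the non-negative integers and does not depend on $H$. Its zeros correspond bijectively to the old configurations, with the same visible values. The term $\tilde H$ has the same parameters as $H$ and agrees with $H$ on these zeros. All other configurations have energy at least $\Lambda-\max|\tilde H|$. For large $\Lambda$, simulations are therefore preserved. Moreover, the new marginal converges to the old one as $\Lambda\to\infty$, uniformly on bounded sets of parameters. So $n$-universality is preserved.

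(a) Since $G$ is connected, the branch sets can be enlarged to a partition of its vertices into connected sets. Choose a spanning tree in each, and let $C$ be the sum of $s_i\oplus s_j$ over all tree edges. To define $\tilde H$, put each coupling of $G'$ on one edge between the corresponding branch sets, and each field on one vertex of its branch set. The number of fields does not change.

(b) Draw an $n$-universal lattice in a disc, with its visible spins on the boundary and finitely many transversal crossings at distinct points. We remove the crossings by the standard construction from three parity constraints \cite{Mc81}.

The function $(x+y+z-2g)^2$ of four spins is an Ising Hamiltonian with fields on a triangle $xyz$ with center $g$. It vanishes if and only if $z=x\oplus y$ and $g=(x+y+z)/2$. Add such terms, with separate centers, for the triangles $xyz$, $yzx'$ and $xzy'$. This gadget is planar, and $x,y,x',y'$ appear on its outer face in this cyclic order. Its zeros have $x'=x$ and $y'=y$, and there is exactly one for each value of $(x,y)$.

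Orient the edges and insert a gadget at each crossing. Along each edge, join the tail to the input of the first gadget, and each output to the next input, by terms $s_i\oplus s_j$. Let $C$ be the sum of these terms and of all gadgets. In $\tilde H$, the coupling of a crossed edge acts between its last output and its head.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $n=3k$. Consider all Ising systems, on any graphs, whose set $U$ of $n$ visible spins is not $k$-linked. Almost every flip symmetric distribution lies outside the closure of their visible marginals.
\end{lemma}

\begin{proof}
For such a system, choose $X$ with $|X|<k$ so that each component of $G-X$ contains at most $n/2$ visible spins. Partition $U$ according to these components, with each spin of $U\cap X$ forming its own part. The parts can be grouped into two sets $U_1,U_2$ of size at least $k$. Indeed, if some part has size at least $k$, take it as $U_1$. Otherwise add parts to $U_1$ until its size first reaches $k$.

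Given the spins in $X$, the spins in $U_1$ and $U_2$ are independent. Hence the matrix $p(\mathbf v_{U_1},\mathbf v_{U_2})$ has rank at most $2^{k-1}$, and all its subdeterminants of order $2^k$ vanish.

For fixed $U_1,U_2$, these equations define a proper algebraic subset of the flip symmetric distributions. To see this, pair $k$ spins of $U_1$ with $k$ spins of $U_2$. The uniform distribution on the configurations in which paired spins agree is flip symmetric and has rank $2^k$. There are finitely many choices of $U_1,U_2$. So all marginals lie in one closed set, which meets the flip symmetric distributions in a set of measure zero.
\end{proof}

\begin{lemma}\label{lem:root}
Let $G'$ be a plane graph with $n$ chosen vertices on its outer face. There is a $k$ such that, whenever $U$ is $k$-linked in $G$, the graph $G'$ is a minor of $G$ with a vertex of $U$ in the branch set of each chosen vertex.
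\end{lemma}

\begin{proof}
A \emph{separation} of $G$ is a pair $(A,A')$ of edge disjoint subgraphs with union $G$. Its order is $|V(A\cap A')|$. A \emph{tangle} of order $\theta$ declares one side of each separation of order less than $\theta$ to be small. No three small sides may have union $G$, and no small side may contain all vertices. The \emph{rank} of a set $Y$ of vertices is the least order of such a separation whose small side contains $Y$, or $\theta$ if there is none. We use two results.

First, this is the rank function of a matroid on $V(G)$ \cite[Sec.~12]{RS91}. Second, for every sufficiently large $\theta$, depending only on $G'$ and its chosen vertices, the following holds \cite[statement 1.3]{MSW}. If $G$ has a tangle of order $\theta$ and $Y$ has size and rank $n$, then $G'$ is a minor of $G$ with a vertex of $Y$ in each chosen branch set.

Take such a $\theta\geq n$ and put $k=3\theta$. For a separation $(A,A')$ of order less than $\theta$, exactly one component of $G-V(A\cap A')$ contains more than half of $U$. Declare the side that does not contain this component to be small. Given three separations, delete all three sets $V(A\cap A')$. Some component still contains more than half of $U$, and it avoids all three small sides. So we have a tangle of order $\theta$.

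No small side contains $U$, so $U$ has rank $\theta\geq n$. It therefore has a subset $Y$ of size and rank $n$, and the second result applies.
\end{proof}

In the last two lemmas all sets are semialgebraic. Their dimension does not increase under rational maps or under taking closures. We write $x_e=e^{-J_e}$ for the weight of an edge $e$.

\begin{lemma}\label{lem:faces}
Let a plane multigraph have $k\geq1$ terminals, each on the boundary of one of two given faces. Define its table by
\begin{equation}
Z(\mathbf v)=\sum_{\mathbf s\text{ extends }\mathbf v}\ \prod_{e=ij}x_e^{\,s_i\oplus s_j},
\end{equation}
where $\mathbf v\in\{0,1\}^k$ is the configuration of the terminals. As the weights vary, the tables form a set of dimension at most $4k^2$.
\end{lemma}

\begin{proof}
Suppose that the two faces are distinct. Put new spins $z_1,z_2$ in them, and join each terminal $i$ to one of these by an edge of variable weight $y_i$, preserving planarity. If necessary, add edges of weight $1$ to make the plane graph connected. The table is the list of coefficients of
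\begin{equation}
g(\mathbf y)=\sum_{\mathbf v}Z(\mathbf v)\prod_iy_i^{v_i},
\end{equation}
which is the total weight of the configurations with $z_1=z_2=0$.

Let $\Xi_+$ be the partition function of the enlarged graph. Let $\Xi_-$ be the same polynomial with the signs of the weights reversed along a path from $z_1$ to $z_2$. This reversal multiplies the weight of a configuration by $(-1)^{z_1\oplus z_2}$. By flip symmetry, $g=(\Xi_++\Xi_-)/4$. If the two faces coincide, we use one new spin and have $g=\Xi_+/2$.

The zero-field partition function of a connected plane graph is twice the generating polynomial of the even subgraphs of its dual. By \cite{Ka63,Fi66}, this polynomial is, up to sign, the Pfaffian of an antisymmetric matrix in which each edge weight occupies one pair of entries and all other entries are constant. Consequently, up to a constant factor,
\begin{equation}
\Xi_\pm=\Pf\bigl(A_\pm+Y_\pm(\mathbf y)\bigr).
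\end{equation}
Here $A_\pm$ does not depend on $\mathbf y$, and $Y_\pm$ does not depend on the $x_e$. Moreover, $Y_\pm$ is supported on $I\times I$ for a fixed index set $I$ of even size at most $2k$.

If the block of $A_\pm$ on the complement of $I$ is invertible, the Schur complement formula gives
\begin{equation}
\Xi_\pm=c_\pm\Pf\bigl(A_\pm'+Y_\pm(\mathbf y)|_{I\times I}\bigr),
\end{equation}
with a number $c_\pm$ and an antisymmetric matrix $A'_\pm$ that do not depend on $\mathbf y$. Otherwise, perturbing that block shows that $\Xi_\pm$ is a limit of such polynomials. Each of the two families has at most $1+k(2k-1)\le2k^2$ parameters.
\end{proof}

\begin{lemma}\label{lem:dim}
Let $G$ be a connected planar graph of treewidth $w$ with $n\geq2$ fixed visible spins. The visible marginals of its zero-field systems form a set of dimension at most $64n(w+1)^2$.
\end{lemma}

\begin{proof}
Double every edge. This changes neither the treewidth nor the set of marginals. The resulting multigraph is bridgeless and has branchwidth at most $w+1$ \cite[Sec.~5]{RS91}. Drawn on the sphere, it therefore has a \emph{sphere cut decomposition} of width at most $w+1$ (\cite{ST94}; see \cite[Theorem 4.13]{MP}). This is a tree whose inner nodes have degree three and whose leaves are the edges of the multigraph. Each tree edge splits the leaves into two classes. These classes lie on the two sides of a simple closed curve that meets the multigraph only in vertices, and in at most $w+1$ of them.

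For each visible spin, mark a leaf whose edge contains it. Call an inner node a \emph{fork} if there are marked leaves in all three directions from it. There are at most $n$ marked leaves and at most $n-2$ forks. Cut every tree edge incident with a marked leaf or a fork. This leaves at most $4n$ subtrees, whose leaves partition the edges of the multigraph into \emph{pieces}. The terminals of a piece are those of its spins that are visible or also belong to another piece.

A fork gives no piece. A marked leaf gives a single edge, whose table has one parameter. Any other subtree is incident with at most two cut edges. Indeed, there is a marked leaf beyond each of them, so three would force a fork inside the subtree.

Consider the piece of such a subtree. Each of its terminals also lies on an edge beyond one of these cuts, and hence on the corresponding curve. The open disc on the far side of this curve is disjoint from the piece, so it lies within one face of the piece. Thus there are at most $2(w+1)$ terminals, and they lie on at most two faces. By Lemma~\ref{lem:faces}, the table of the piece ranges over a set of dimension at most $16(w+1)^2$.

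The visible marginal is obtained by multiplying the at most $4n$ tables, summing over the hidden terminals and normalizing. This is a fixed rational map, which proves the bound.
\end{proof}

\end{document}
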